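\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\tX}{\mathcal X}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sX}{\mathsf X}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rind}{Rind}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Coh}{Coh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

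\title{Demazure functors, mutations in $\Db(\rep(B))$, and full exceptional
collections on generalized flag varieties over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a parabolic subgroup of a split simply connected semi-simple group $G$
over a field or over $\Z$. Samokhin and van der Kallen proved that $\Db(\rep(P))$
has a $G$-linear semi-orthogonal decomposition into copies of $\Db(\rep(G))$, one
for each Schubert cell of $G/P$, for any total order refining the Bruhat order.
They deduced that $G/P$ has a full exceptional collection. We give a short proof of
these theorems in the same generality. The only sheaf cohomology that has to be
known is that of line bundles on $\mathbb P^1$ and that of the structure sheaf of a
flag variety. Excellent filtrations, Frobenius splitting of Schubert varieties and
equivariant $K$-theory are not used.
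\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The context}

Throughout, $k$ is a field or $\Z$, and $G$ is a split simply connected semi-simple
group scheme over $k$. We fix a split maximal torus, a Borel subgroup and a
parabolic subgroup $T\subset B\subset P$. Write $W$ and $W_P$ for the Weyl groups
of $G$ and $P$, and $W^P$ for the set of shortest representatives of $W/W_P$.
For a group scheme $H$, let $\rep(H)$ be the category of $H$-modules that are
finitely generated over $k$. A subcategory of $\Db(\rep(P))$ is \emph{$G$-linear}
if it is stable under tensoring with objects of $\Db(\rep(G))$.

Whether every $G/P$ has a full exceptional collection was a long-standing question;
see \cite{KP} and the survey \cite{Fon}. Samokhin and van der Kallen answered it by
decomposing $\Db(\rep(P))$. Their results are the next three theorems. Fix any total
order $\prec$ on $W$ that refines the Bruhat order $<$.

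\begin{theorem}[{\cite[Theorem 1.2]{SvdK}}]\label{th:B}
There are objects $X_v\in\Db(\rep(B))$, $v\in W$, with the following properties.
\begin{enumerate}
\item The functor $\Db(\rep(G))\to\Db(\rep(B))$, $V\mapsto V\otimes X_v$, is fully
faithful. Let $\sX_v$ be its essential image.
\item If $w\succ v$, then $\Hom(\sX_v,\sX_w)=0$.
\item The triangulated hull of the $\sX_v$ is $\Db(\rep(B))$.
\end{enumerate}
Thus $\Db(\rep(B))=\langle\sX_v\rangle_{v\in W}$ is a $G$-linear semi-orthogonal
decomposition with respect to $\prec$, with all components equivalent to
$\Db(\rep(G))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4 and Section 14]{SvdK}}]\label{th:P}
For $v\in W^P$ the object $X_v$ is the restriction of an object
$\hat X_v\in\Db(\rep(P))$. The functors $V\mapsto V\otimes\hat X_v$ from
$\Db(\rep(G))$ to $\Db(\rep(P))$ are fully faithful, and their essential images
form a $G$-linear semi-orthogonal decomposition
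$\Db(\rep(P))=\langle\hat\sX_v\rangle_{v\in W^P}$ with respect to $\prec$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{SvdK}}]\label{th:coh}
Let $\hat\tX_v\in\Db(\Coh(G/P))$ be the complex of sheaves associated to
$\hat X_v$, for $v\in W^P$. Then $\Hom^\bullet(\hat\tX_v,\hat\tX_v)=k$, and
$\Hom^\bullet(\hat\tX_v,\hat\tX_w)=0$ for $w\succ v$. The triangulated hull of the
$\hat\tX_v$ is $\Db(\Coh(G/P))$.
\end{theorem}

The proof in \cite{SvdK} plays two families of $B$-modules against each other: the
dual Joseph modules and the relative Schubert modules. It uses the highest weight
structures on $\rep(B)$ from \cite{vdK89}, Mathieu's theorem on excellent
filtrations \cite{Mat}, and the cohomology of unions of Schubert varieties. These
reduce the required vanishing to a triangularity theorem in $T$-equivariant
$K$-theory, which is proved with the help of \cite{GK}. Two candidates for $X_v$ are
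then constructed and compared, and the construction is carried out again for $P$.
The extension to quasi-split groups by Ananyevskiy and Samokhin \cite{AS} builds on
this construction, and we know of no other proof.

The proof given here uses none of these ingredients. It works with one family of
objects, treats fields and $\Z$ at the same time, and obtains the parabolic case as
a corollary of the Borel case. No result of \cite{SvdK} is assumed. The facts we
quote are standard and are stated in Sections \ref{sec:gen}--\ref{sec:tri}.

\subsection{Outline of the proof}

Put $\D=\Db(\rep(B))$. For a simple reflection $s$, let $E_s$ be the fibre of the
map from the derived Demazure functor to the identity. There are three steps.

First, we project each character $k_\mu$ to the right orthogonal of the characters
of shorter weights, and call the result $Q(\mu)$. The functor $E_s$ is self-adjoint
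for the pairing $H^\bullet(B,M\otimes N)$, so it is compatible with this projection.
A computation on $\mathbb P^1$ then shows that $E_sQ(\mu)$ is $Q(s\mu)$, zero or
$Q(\mu)[-1]$, and that the $Q(\mu)$ are an infinite exceptional collection
generating $\D$.

Second, we sort the $Q(\mu)$ by the Weyl chamber of $\mu$. This gives a $G$-linear
filtration of $\D$ indexed by $W$. The shortest weight in the chamber labelled $v$
is the Steinberg weight $e_v=v^{-1}\lambda_v$. Tensoring with $k_{\lambda_v}$ and
then applying the $E_s$ along a reduced word for $v$ gives a $G$-linear functor
$\Psi_v$. It sends the $Q(\mu)$ of the dominant chamber to those of the chamber $v$,
and all other $Q(\mu)$ to later steps of the filtration
(Proposition \ref{prop:Psi}). This is the heart of the proof. It holds because
$\lambda_v$ has degree $0$ or $1$ on the projective line attached to $s$, according
as $sv>v$ or $sv<v$.

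Third, we mutate $Q(e_v)$ through finitely many $Q(\mu)$ from later chambers to get
$X_v$. Via $\Psi_v$, full faithfulness and generation for $X_v$ reduce to the same
statements for the trivial module.

\subsection{Discussion}

The idea of filtering $\D$ by means of the objects $Q(e_v)$, and of taking for $X_v$
a projection of $Q(e_v)$, is due to Samokhin and van der Kallen, and we arrive at
their objects (Remark \ref{rem:same}). Our $Q(\mu)$ are derived versions of van der
Kallen's relative Schubert modules \cite{vdK89,vdK93}. Their behaviour under
Demazure functors is known in that setting \cite[Lemma 7.2.3]{vdK93},
\cite[Section 14]{SvdK}, and moving Demazure functors across $B$-cohomology is a
familiar device in the work of Polo and van der Kallen \cite{Polo,vdK89}. Much is
saved here because we never need to know that $Q(\mu)$ is a module.

The weights $e_v$ come from \cite{St}, and induction on the length of a weight is
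used for generation in \cite{Ana}. Bezrukavnikov \cite{Bez} mutated line bundles on
the Springer resolution and computed the result with rank-one functors, and
Section \ref{sec:Q} follows that pattern. Kuznetsov and Polishchuk \cite{KP}
obtained exceptional objects on $G/P$ by mutating finite sets of equivariant objects
and then forgetting the equivariance. Arkhipov and Kanstrup \cite{AK} studied
Demazure functors as projectors on $\D$ and recovered $G$-modules by descent along
them; compare Lemma \ref{lem:gen}.

The new ingredients are Proposition \ref{prop:Psi} and the observation that,
together with Lemma \ref{lem:X}, it makes the second family of modules unnecessary.

\subsection{Leitfaden}
\[
\begin{array}{ccccc}
\text{Section \ref{sec:E} (rank one)}&\Longrightarrow&
\text{Proposition \ref{prop:EQ} (action on the $Q(\mu)$)}&\Longrightarrow&
\text{Proposition \ref{prop:Psi} ($\Psi_v$)}\\
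&&\Downarrow&&\Downarrow\\
&&\text{Proposition \ref{prop:exc}, Lemmas \ref{lem:gen} and \ref{lem:X}}
&\Longrightarrow&\text{Theorem \ref{th:B}}\\
&&&&\Downarrow\\
&&&&\text{Theorems \ref{th:P} and \ref{th:coh}}
\end{array}
\]

\section{Generalities}\label{sec:gen}

\subsection{Weights}

As in \cite{Jan}, the roots of $B$ are the negative roots. Let $\Lambda$ be the
weight lattice, $\Lambda_+$ the set of dominant weights and $\Phi^+$ the set of
positive roots. Let $|\cdot|$ be the norm of a $W$-invariant inner product. The
letter $s$ always denotes a simple reflection, $\alpha$ the corresponding simple
root, $\omega_s$ the fundamental weight and $P_s\supset B$ the minimal parabolic.
A weight $\mu$ is \emph{$P$-dominant} if $\langle\mu,\alpha^\vee\rangle\ge0$
whenever $s\in W_P$. The $B$-module of rank one and weight $\mu$ is $k_\mu$.

\subsection{Derived categories of representations}

We write $\Hom^\bullet(M,N)=\bigoplus_i\Hom(M,N[i])$. The \emph{hull} of a class of
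objects is the smallest strictly full triangulated subcategory containing it, and
the class is said to \emph{generate} its hull.

Let $H$ be a parabolic subgroup containing $B$, possibly $B$ or $G$. Every
$H$-module is the union of its finitely generated submodules, and every object of
$\rep(H)$ has a two-term resolution by objects of $\rep(H)$ that are free over $k$
\cite[Propositions 2 and 3]{Ser}. So $\Db(\rep(H))$ is a full subcategory of the
derived category of all $H$-modules. It has a derived tensor product and a duality,
with $M^{**}=M$ and $\Hom(L\otimes M,N)=\Hom(L,M^*\otimes N)$. We denote by $\Ll$ the
associated sheaf functor \cite[I.5.8]{Jan}, which is exact and monoidal.

\begin{proposition}\label{prop:ind}
Let $B\subset P\subset P'$ be parabolic subgroups.
\begin{enumerate}
\item Restriction $\Db(\rep(P'))\to\Db(\rep(P))$ has a right adjoint
$\Rind_P^{P'}$. The complex of $k$-modules underlying $\Rind_P^{P'}M$ is
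$\RG(P'/P,\Ll(M))$, and the counit is evaluation at the base point.
\item This restriction functor is fully faithful.
\item If $\mu$ is $P$-dominant, then $\ind_B^Pk_\mu$ is free of finite rank over
$k$. Its $\mu$-weight space has rank one, and its weights lie in the convex hull of
$W_P\mu$.
\end{enumerate}
\end{proposition}

For (1) see \cite[I.4.5, I.5.12]{Jan}. Part (2) follows from the tensor identity
\cite[I.4.8]{Jan} and from $\RG(P'/P,\Oo)=k$, which is Kempf's theorem for the
weight zero \cite[II.4.5--4.7, B.3]{Jan}. For (3) apply \cite[II.2.2, II.2.6]{Jan}
to the Levi subgroup; over $\Z$ the module is a lattice in the one over $\mathbb Q$.

We put $\D=\Db(\rep(B))$ and identify $\Db(\rep(P))$ with its essential image
$\D_P\subset\D$. This subcategory is triangulated, and closed under tensor products
and duals. Note that $\D_G\subset\D_P$.

\subsection{Cohomology of $B$}

An object of $\rep(B)$ has a finite filtration whose layers are its weight spaces.
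The layer of weight $\eta$ lies in $\hull(k_\eta)$, because it has a finite free
resolution over $k$. Hence the $k_\eta$ generate $\D$. For $r\geq0$ put
\[
\D_{<r}=\hull\{k_\eta : |\eta|<r\}.
\]
This subcategory is closed under duals, and it contains every object of $\rep(B)$
whose weights have length less than $r$.

\begin{lemma}[{cf.\ \cite[II.4.10]{Jan}}]\label{lem:char}
For $M,N\in\D$ the $k$-module $\Hom^\bullet(M,N)$ is finitely generated. Moreover
$\Hom^\bullet(k_\mu,k_\mu)=k$. If $\mu$ is dominant, $\eta\ne\mu$ and
$|\eta|\le|\mu|$, then $\Hom^\bullet(k_\eta,k_\mu)=0$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $B$, and $\mathfrak m$ the augmentation ideal of
$k[U]$. Then $\Hom^\bullet(k_\eta,k_\mu)=H^\bullet(U,k_{\mu-\eta})^T$ is computed by
the part of weight $\eta-\mu$ of the normalized Hochschild complex
$(\mathfrak m^{\otimes n})_{n\ge0}$. The weights of $\mathfrak m$ are the nonzero
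elements of $\mathbb N\Phi^+$, and its weight spaces have finite rank. So that part
has finite total rank, equals $k$ if $\eta=\mu$, and vanishes unless
$\eta-\mu\in\mathbb N\Phi^+$. This proves the first two assertions. If $\mu$ is
dominant and $\eta-\mu\in\mathbb N\Phi^+$, then
$|\eta|^2\ge|\mu|^2+|\eta-\mu|^2$, which gives the third.
\end{proof}

We shall use the symmetric pairing
\[
b(M,N)=H^\bullet(B,M\otimes N)=\Hom^\bullet(M^*,N),\qquad M,N\in\D.
\]
It is nondegenerate: if $b(M,N)=0$ for all $N$ in a generating class, then
$\Hom(M^*,M^*)=0$, so $M=0$.

\section{Rappels: Weyl groups}\label{sec:W}

\subsection{The Demazure product}

There is an associative product $\star$ on $W$ with $w\star s=\max(w,ws)$ and
$s\star w=\max(w,sw)$. It is the multiplication of basis elements in the algebra of
\cite[Theorem 7.1]{Hum} with parameters $a_s=1$, $b_s=0$. A reduced expression
$w=s_1\cdots s_n$ gives $w=s_1\star\dots\star s_n$. By associativity, for
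$x,v\in W$,
\begin{equation}\label{eq:star}
x\star v\ge v,\qquad\text{and}\qquad
vs<v\ \Longrightarrow\ (x\star v)s<x\star v.
\end{equation}

\subsection{Chambers and Steinberg weights}

Let $\mu\in\Lambda$, and let $J$ be the set of simple reflections fixing the dominant
weight in $W\mu$. The elements $v$ for which $v\mu$ is dominant form a coset of
$\langle J\rangle$. This coset has a unique shortest element, characterized by
$sv>v$ for all $s\in J$ \cite[1.10, 1.12]{Hum}. We call that element the
\emph{chamber} $c(\mu)$ of $\mu$, and we put $\ell(\mu)=\ell(c(\mu))$. The Steinberg
weights \cite{St} are
\[
e_v=v^{-1}\lambda_v,\qquad\text{where}\quad\lambda_v=\sum_{sv<v}\omega_s.
\]

\begin{lemma}\label{lem:chamber}
Let $\mu\in\Lambda$ and $v\in W$.
\begin{enumerate}
\item We have $c(\mu)=v$ if and only if $\mu=v^{-1}(\lambda_v+\nu)$ with
$\nu\in\Lambda_+$. In particular $e_v$ is strictly shorter than every other weight
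with chamber $v$.
\item We have $c(\mu)s<c(\mu)$ if and only if $\langle\mu,\alpha^\vee\rangle<0$. In
particular $c(\mu)\in W^P$ if and only if $\mu$ is $P$-dominant.
\item If $\langle\mu,\alpha^\vee\rangle\ne0$, then $c(s\mu)=c(\mu)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both conditions say that $v\mu$ is dominant and that
$\langle v\mu,\alpha^\vee\rangle\ge1$ whenever $sv<v$. Further,
$|\lambda_v+\nu|^2\ge|\lambda_v|^2+|\nu|^2$.

(2) Let $v=c(\mu)$. If $\langle\mu,\alpha^\vee\rangle=\langle v\mu,v\alpha^\vee\rangle$
is nonzero, it has the sign of the root $v\alpha$, and $v\alpha<0$ means $vs<v$. If it
is zero, then $vs\mu=v\mu$, so $vs>v$ by minimality.

(3) Exchanging $\mu$ and $s\mu$ if necessary, assume $\langle\mu,\alpha^\vee\rangle<0$.
Then $c(\mu)s$ makes $s\mu$ dominant and has length $\ell(\mu)-1$. No shorter element
$y$ does so, since $ys$ would make $\mu$ dominant.
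\end{proof}

\section{Rappels: triangulated categories}\label{sec:tri}

Let $\mathcal A$, $\mathcal B$ be strictly full triangulated subcategories of a
triangulated category $\mathcal T$. We write
$\mathcal T=\langle\mathcal B,\mathcal A\rangle$ if they generate $\mathcal T$ and
$\Hom(\mathcal A,\mathcal B)=0$. In that case $\mathcal A={}^\perp\mathcal B$ and
$\mathcal B=\mathcal A^\perp$, and every $M$ lies in a unique triangle
$M'\to M\to M''$ with $M'\in\mathcal A$ and $M''\in\mathcal B$. This triangle is
functorial, and $M\mapsto M'$, $M\mapsto M''$ are exact functors. If the inclusion of
$\mathcal A$ has a right adjoint, then
$\mathcal T=\langle\mathcal A^\perp,\mathcal A\rangle$. See \cite[Section 3]{Bon}.

\begin{lemma}[Mutation, cf.\ {\cite[Theorem 3.2]{Bon}}]\label{lem:mut}
Let $\mathcal T$ be $\D$ or $\Db(\Coh(G/P))$. Let $F_1,\dots,F_n\in\mathcal T$ satisfy
$\Hom^\bullet(F_i,F_i)=k$, and $\Hom^\bullet(F_i,F_j)=0$ for $i<j$. Then every $M$ lies
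in a triangle $M'\to M\to A$ with $A\in\hull(F_1,\dots,F_n)$ and
$\Hom^\bullet(M',F_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
All complexes $\RHom$ in $\mathcal T$ are perfect over $k$, by Lemma \ref{lem:char}
or because $G/P$ is smooth and projective over $k$. For $i=n,n-1,\dots,1$ in turn,
replace $M$ by the fibre of the coevaluation $M\to\RHom(M,F_i)^*\otimes_kF_i$. This
kills $\Hom^\bullet(M,F_i)$ and does not change $\Hom^\bullet(M,F_j)$ for $j>i$. The
octahedral axiom gives the triangle.
\end{proof}

\section{Demazure functors}\label{sec:E}

Put $\D_s=\D_{P_s}$ and $\K_s=\D_s^\perp$, and let $H_s\colon\D\to\D_s$ be the functor
$\Rind_B^{P_s}$. Then $\D=\langle\K_s,\D_s\rangle$, and $\K_s$ is the kernel of $H_s$.
We define an exact functor $E_s\colon\D\to\K_s$ by the decomposition triangle
\begin{equation}\label{eq:tri}
H_sM\longrightarrow M\longrightarrow E_sM[1].
\end{equation}
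Thus $E_sM=0$ if and only if $M\in\D_s$, and $E_sM\cong M[-1]$ for $M\in\K_s$.
Since $\D_s$ is closed under duals,
\begin{equation}\label{eq:orth}
b(\D_s,\K_s)=0.
\end{equation}
Recall that $P_s/B\cong\mathbb P^1$, and that $\Ll(k_\mu)$ has degree
$\langle\mu,\alpha^\vee\rangle$ on it.

\begin{lemma}\label{lem:E}
Let $M,N\in\D$.
\begin{enumerate}
\item For $V\in\D_s$ there is an isomorphism $E_s(V\otimes M)\cong V\otimes E_sM$,
natural in $V$ and $M$. This applies to $V\in\D_G$, and to $V=k_\lambda$ if
$\langle\lambda,\alpha^\vee\rangle=0$.
\item $b(E_sM,N)\cong b(M,E_sN)$.
\item If $\langle\lambda,\alpha^\vee\rangle=1$, then $k_\lambda\otimes\K_s\subset\D_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Tensoring with $V$ or $V^*$ preserves $\D_s$, and hence also $\K_s$. So the tensor
product of \eqref{eq:tri} with $V$ is the decomposition triangle of $V\otimes M$.

(2) By \eqref{eq:tri} and \eqref{eq:orth}, both sides are isomorphic to
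$b(E_sM,E_sN)[1]$.

(3) The ideal sheaf of the base point of $P_s/B$ is $\Oo(-1)$. So by
Proposition \ref{prop:ind}(1), the complex of $k$-modules underlying $E_sN$ is
$\RG(\mathbb P^1,\Oo(-1)\otimes\Ll(N))$. For $N=k_\lambda\otimes M$ this is
$\RG(\mathbb P^1,\Ll(M))$, which vanishes if $M\in\K_s$.
\end{proof}

Call a morphism an \emph{$r$-isomorphism} if its cone lies in $\D_{<r}$. By the
octahedral axiom, $r$-isomorphisms are closed under composition. If
$N\in\D_{<r}^\perp$, then $\Hom^\bullet(-,N)$ and $b(-,N)$ turn them into
isomorphisms.

\begin{lemma}\label{lem:rank1}
Let $\mu\in\Lambda$ and $n=\langle\mu,\alpha^\vee\rangle$.
\begin{enumerate}
\item If $n>0$, there is a $|\mu|$-isomorphism $k_{s\mu}\to E_sk_\mu$.
\item If $n=0$, then $E_sk_\mu=0$.
\item If $n<0$, there is a $|\mu|$-isomorphism $k_\mu[-1]\to E_sk_\mu$.
\end{enumerate}
Consequently $E_s$ preserves $\D_{<r}$, $\D_{<r}^\perp$ and $r$-isomorphisms, for
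every $r$.
\end{lemma}

\begin{proof}
We use the cohomology of $\Oo(n)$ on $\mathbb P^1$ \cite[II.5.2]{Jan}. Weights strictly
between $\mu$ and $s\mu$ are shorter than $\mu$.

If $n\ge0$, then $H_sk_\mu$ is a free $k$-module in degree $0$ with weights
$\mu,\mu-\alpha,\dots,s\mu$, each of multiplicity one, and evaluation is the projection
to the weight $\mu$. So $E_sk_\mu$ is the span of the other weight spaces. It is zero
for $n=0$. For $n>0$ it has the submodule $k_{s\mu}$, and the quotient lies in
$\D_{<|\mu|}$.

If $n<0$, then $H_sk_\mu$ is concentrated in degree $1$, with weights $\mu+j\alpha$ for
$0<j<-n$. So it lies in $\D_{<|\mu|}$, and (3) follows by rotating \eqref{eq:tri}.

By (1)--(3), $E_s$ preserves $\D_{<r}$, and hence $r$-isomorphisms. Finally,
$\D_{<r}^\perp$ consists of the $N$ with $b(\D_{<r},N)=0$, so $E_s$ preserves it by
Lemma \ref{lem:E}(2).
\end{proof}

\section{The objects $Q(\mu)$}\label{sec:Q}

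\subsection{Definition and action of the $E_s$}

\begin{definition}\label{def:Q}
For $\mu\in\Lambda$, let $Q(\mu)$ be an object of $\D_{<|\mu|}^\perp$ equipped with a
$|\mu|$-isomorphism $k_\mu\to Q(\mu)$.
\end{definition}

Such an object corepresents the functor $\Hom(k_\mu,-)$ on $\D_{<|\mu|}^\perp$. So it is
unique up to isomorphism if it exists.

\begin{proposition}\label{prop:EQ}
The objects $Q(\mu)$ exist and generate $\D$. If $\mu$ is dominant, then
$Q(\mu)=k_\mu$. Moreover,
\[
E_sQ(\mu)\cong
\begin{cases}
Q(s\mu)&\text{if }\langle\mu,\alpha^\vee\rangle>0,\\
0&\text{if }\langle\mu,\alpha^\vee\rangle=0,\\
Q(\mu)[-1]&\text{if }\langle\mu,\alpha^\vee\rangle<0.
\end{cases}
\]
In the last case $Q(\mu)\cong E_sQ(s\mu)$ lies in $\K_s$.
\end{proposition}

\begin{proof}
For dominant $\mu$, the module $k_\mu$ satisfies the definition by
Lemma \ref{lem:char}. Suppose that $Q(\mu)$ exists, and put $r=|\mu|$. By
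Lemma \ref{lem:rank1}, $E_sQ(\mu)$ lies in $\D_{<r}^\perp$ and
$E_sk_\mu\to E_sQ(\mu)$ is an $r$-isomorphism. If $\langle\mu,\alpha^\vee\rangle>0$,
compose it with $k_{s\mu}\to E_sk_\mu$ to see that $E_sQ(\mu)$ satisfies the definition
of $Q(s\mu)$. If $\langle\mu,\alpha^\vee\rangle=0$, then
$E_sQ(\mu)\in\D_{<r}\cap\D_{<r}^\perp=0$.

Existence for all $\mu$ follows from the first case by induction on $\ell(\mu)$. The
first case applied to $s\mu$ also gives the last assertion, and with it the third case.
By induction on $|\mu|$, every $k_\mu$ lies in the hull of the objects $Q(\eta)$.
\end{proof}

For a reduced word $\underline v=(s_1,\dots,s_n)$ of $v=s_1\cdots s_n$, put
\[
E_{\underline v}=E_{s_n}\circ\dots\circ E_{s_1}.
\]
We shall not need to know whether this functor depends on the word.

\begin{corollary}\label{cor:word}
Let $\mu\in\Lambda$, and let $\underline v$ be a reduced word of $v$.
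\begin{enumerate}
\item If $c(\mu)=v$, then $Q(\mu)\cong E_{\underline v}k_{v\mu}$.
\item The object $E_{\underline v}Q(\mu)$ is zero or a shift of some $Q(\mu')$ with
$c(\mu')=c(\mu)\star v$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Use induction on $n$, the case $n=0$ being clear. Let $s=s_n$. By
Lemma \ref{lem:chamber}, $\langle\mu,\alpha^\vee\rangle<0$ and
$c(s\mu)=s_1\cdots s_{n-1}$. Now use $Q(\mu)\cong E_sQ(s\mu)$.

(2) For $n=1$ this is Proposition \ref{prop:EQ} combined with
Lemma \ref{lem:chamber}(2),(3). The general case follows by iteration.
\end{proof}

\subsection{Exceptionality}

Choose a total order $\lhd$ on $\Lambda$ such that $\eta\lhd\mu$ if $|\eta|<|\mu|$, and
also if $|\eta|=|\mu|$ and $\ell(\eta)>\ell(\mu)$. Every weight has finitely many
predecessors.

\begin{proposition}\label{prop:exc}
We have $\Hom^\bullet(Q(\mu),Q(\mu))=k$, and $\Hom^\bullet(Q(\eta),Q(\mu))=0$ for
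$\eta\lhd\mu$.
\end{proposition}

\begin{proof}
For $|\eta|\le|\mu|$, Definition \ref{def:Q} gives
\[
\Hom^\bullet(Q(\eta),Q(\mu))\cong\Hom^\bullet(k_\eta,Q(\mu))=b(k_{-\eta},Q(\mu)).
\]
Call this graded module $h(\eta,\mu)$. It is zero if $|\eta|<|\mu|$. Let
$|\eta|=|\mu|$. We show by induction on $\ell(\mu)$ that $h(\mu,\mu)=k$, and that
$h(\eta,\mu)\ne0$ implies $\eta=\mu$ or $\ell(\eta)<\ell(\mu)$.

For dominant $\mu$ this is Lemma \ref{lem:char}. Otherwise choose $s$ with
$\langle\mu,\alpha^\vee\rangle<0$, so that $\ell(s\mu)=\ell(\mu)-1$ and
$Q(\mu)\cong E_sQ(s\mu)$. By Lemmas \ref{lem:E}(2) and \ref{lem:rank1},
\[
h(\eta,\mu)\cong b(E_sk_{-\eta},Q(s\mu))\cong
\begin{cases}
h(s\eta,s\mu)&\text{if }\langle\eta,\alpha^\vee\rangle<0,\\
0&\text{if }\langle\eta,\alpha^\vee\rangle=0,\\
h(\eta,s\mu)[-1]&\text{if }\langle\eta,\alpha^\vee\rangle>0.
\end{cases}
\]
In the first case, which includes $\eta=\mu$, we have $\ell(s\eta)=\ell(\eta)-1$, and
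the claim follows by induction. In the last case, nonvanishing forces
$\ell(\eta)\le\ell(s\mu)<\ell(\mu)$.
\end{proof}

\subsection{Generation}

\begin{lemma}\label{lem:gen}
Let $\K_P$ be the hull of the $Q(\mu)$ with $\mu$ not $P$-dominant. Then
$\D=\langle\K_P,\D_P\rangle$.
\end{lemma}

\begin{proof}
If $\mu$ is not $P$-dominant, then $Q(\mu)\in\K_s$ for some $s\in W_P$. As
$\D_P\subset\D_s$, we get $\Hom(\D_P,\K_P)=0$.

Let $\mathcal C$ be the hull of $\K_P$ and $\D_P$. We show by induction on $r=|\mu|$
that $k_\mu\in\mathcal C$. So assume $\D_{<r}\subset\mathcal C$. If $\mu$ is not
$P$-dominant, use the $r$-isomorphism $k_\mu\to Q(\mu)$. If $\mu$ is $P$-dominant,
consider $\ind_B^Pk_\mu\in\D_P$. By Proposition \ref{prop:ind}(3), it has the weight
$\mu$ with multiplicity one. Each of its other weights $\eta$ is either shorter than
$\mu$, or lies in $W_P\mu$ and is not $P$-dominant. In both cases
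$k_\eta\in\mathcal C$ is already known. The filtration by weight spaces now gives
$k_\mu\in\mathcal C$.
\end{proof}

\section{Construction of the objects $X_v$}\label{sec:X}

\subsection{Cut at $v\in W$}

Put
\[
\sQ_{\succeq v}=\hull\{Q(\mu): c(\mu)\succeq v\},\qquad
\sQ_{\succ v}=\hull\{Q(\mu): c(\mu)\succ v\}.
\]
Thus $\sQ_{\succeq\id}=\D$, and $\sQ_{\succ v}=0$ for the last element $v$ of $W$.

\begin{lemma}\label{lem:linear}
For every reduced word $\underline v$ of $v$ we have
$E_{\underline v}(\D)\subset\sQ_{\succeq v}$. The subcategories $\sQ_{\succeq v}$ and
$\sQ_{\succ v}$ are $G$-linear.
\end{lemma}

\begin{proof}
The $Q(\mu)$ generate $\D$, so the first assertion follows from
Corollary \ref{cor:word}(2) and \eqref{eq:star}. If $V\in\D_G$ and $c(\mu)=w$, then by
Corollary \ref{cor:word}(1) and Lemma \ref{lem:E}(1),
\[
V\otimes Q(\mu)\cong V\otimes E_{\underline w}k_{w\mu}
\cong E_{\underline w}(V\otimes k_{w\mu})\in\sQ_{\succeq w}.\qedhere
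\]
\end{proof}

\subsection{The functor $\Psi_v$}

Fix a reduced word $\underline v$ of $v$, and define an exact functor on $\D$ by
\[
\Psi_v(M)=E_{\underline v}(k_{\lambda_v}\otimes M).
\]

\begin{proposition}\label{prop:Psi}
\leavevmode
\begin{enumerate}
\item If $\nu$ is dominant, then $\Psi_v(Q(\nu))\cong Q(v^{-1}(\lambda_v+\nu))$. In
particular $\Psi_v(k)\cong Q(e_v)$.
\item If $\mu$ is not dominant, then $\Psi_v(Q(\mu))\in\sQ_{\succ v}$.
\item There is an isomorphism $\Psi_v(V)\cong V\otimes Q(e_v)$, natural in $V\in\D_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Q(\nu)=k_\nu$, part (1) follows from Lemma \ref{lem:chamber}(1) and
Corollary \ref{cor:word}(1). Part (3) follows from (1) and Lemma \ref{lem:E}(1).

For (2), choose $s$ with $\langle\mu,\alpha^\vee\rangle<0$. Then
$Q(\mu)\cong E_sQ(s\mu)\in\K_s$. There are two cases.

\emph{Suppose $sv>v$.} Then $\langle\lambda_v,\alpha^\vee\rangle=0$, and
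Lemma \ref{lem:E}(1) gives
\[
\Psi_v(Q(\mu))\cong E_{\underline v}E_s(k_{\lambda_v}\otimes Q(s\mu)).
\]
The composite $E_{\underline v}E_s$ belongs to a reduced word of $sv$. By
Lemma \ref{lem:linear}, our object lies in $\sQ_{\succeq sv}\subset\sQ_{\succ v}$.

\emph{Suppose $sv<v$.} Then $\langle\lambda_v,\alpha^\vee\rangle=1$, so
$M=k_{\lambda_v}\otimes Q(\mu)$ lies in $\D_s$ by Lemma \ref{lem:E}(3). We claim that
$E_{\underline v}M=0$. Let $\underline u$ be the reverse of $\underline v$, a reduced
word of $v^{-1}$. By Lemma \ref{lem:E}(2), for every $\eta\in\Lambda$,
\[
b(E_{\underline v}M,Q(\eta))\cong b(M,E_{\underline u}Q(\eta)).
\]
By Corollary \ref{cor:word}(2), $E_{\underline u}Q(\eta)$ is zero or a shift of
$Q(\eta')$ with $c(\eta')=c(\eta)\star v^{-1}$. Since $v^{-1}s<v^{-1}$, we get
$c(\eta')s<c(\eta')$ from \eqref{eq:star}. So $\langle\eta',\alpha^\vee\rangle<0$ by
Lemma \ref{lem:chamber}(2), and $Q(\eta')\in\K_s$. Hence the right-hand side vanishes
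by \eqref{eq:orth}. As $b$ is nondegenerate, the claim follows.
\end{proof}

\subsection{Defining $X_v$}

Consider the finite set
\[
S_v=\{\mu\in\Lambda : \mu\lhd e_v\text{ and }c(\mu)\succ v\}.
\]
By Proposition \ref{prop:exc}, we may apply Lemma \ref{lem:mut} to the objects $Q(\mu)$,
$\mu\in S_v$, and to $M=Q(e_v)$. We obtain a triangle
\begin{equation}\label{eq:X}
X_v\xrightarrow{\ \varepsilon\ }Q(e_v)\longrightarrow A_v
\end{equation}
with $A_v\in\hull\{Q(\mu):\mu\in S_v\}$ and $\Hom^\bullet(X_v,Q(\mu))=0$ for
$\mu\in S_v$. Note that $A_v\in\sQ_{\succ v}$ and $X_v\in\sQ_{\succeq v}$.

\begin{lemma}\label{lem:X}
If $c(\mu)\succeq v$ and $\mu\ne e_v$, then $\Hom^\bullet(X_v,Q(\mu))=0$. In particular
$\Hom(X_v,\sQ_{\succ v})=0$. Moreover, $\Hom^\bullet(X_v,Q(e_v))$ is free of rank one
on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $c(\mu)\succeq v$. If $\mu\lhd e_v$, then $c(\mu)\ne v$, because $e_v$ is the unique
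shortest weight in its chamber. So $\mu\in S_v$, and the vanishing holds by
construction. Otherwise $\mu=e_v$ or $e_v\lhd\mu$. Then every element of $S_v$ precedes
$\mu$, so $\Hom^\bullet(A_v,Q(\mu))=0$ by Proposition \ref{prop:exc}. Hence
$\varepsilon$ induces $\Hom^\bullet(Q(e_v),Q(\mu))\cong\Hom^\bullet(X_v,Q(\mu))$, and
Proposition \ref{prop:exc} applies once more.
\end{proof}

\section{Semi-orthogonal decomposition of $\Db(\rep(B))$ as a $G$-linear category}
\label{sec:SOD}

We now prove the two properties of $X_v$ that are still missing. Both come from
Proposition \ref{prop:Psi}.

\begin{proposition}\label{prop:ff}
The functor $\D_G\to\D$, $V\mapsto V\otimes X_v$, is fully faithful.
\end{proposition}

\begin{proof}
Identify $Q(e_v)$ with $\Psi_v(k)$, and consider the natural transformation
\[
\theta_N\colon\Hom(k,N)\to\Hom(X_v,\Psi_vN),\qquad f\mapsto\Psi_v(f)\circ\varepsilon,
\]
of cohomological functors of $N\in\D$. Take for $N$ a shift of $Q(\mu)$. If $\mu=0$,
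then $\theta_N$ is bijective by the last assertion of Lemma \ref{lem:X}. If $\mu\ne0$,
its source is zero, because $k\in\D_{<|\mu|}$. Its target is zero as well, by
Proposition \ref{prop:Psi}(1),(2) and Lemma \ref{lem:X}. The $Q(\mu)$ generate $\D$, so
by the five lemma $\theta_N$ is bijective for all $N$.

Now let $V\in\D_G$. Under Proposition \ref{prop:Psi}(3), $\theta_V$ becomes
$f\mapsto(f\otimes\id)\circ\varepsilon$, which is the composite
\[
\Hom(k,V)\xrightarrow{\ -\otimes X_v\ }\Hom(X_v,V\otimes X_v)
\xrightarrow{\ (\id\otimes\varepsilon)\circ-\ }\Hom(X_v,V\otimes Q(e_v)).
\]
The second map is bijective by \eqref{eq:X} and Lemma \ref{lem:X}, since
$V\otimes A_v\in\sQ_{\succ v}$ by Lemma \ref{lem:linear}. So the first map is bijective.
Taking $V=V_1^*\otimes V_2$, we find that
$\Hom(V_1,V_2)\to\Hom(V_1\otimes X_v,V_2\otimes X_v)$ is bijective for all
$V_1,V_2\in\D_G$.
\end{proof}

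\begin{proposition}\label{prop:full}
For each $v\in W$, let $Y_v$ be either $X_v$ or $Q(e_v)$. Then $\sQ_{\succeq v}$ is
generated by $\D_G\otimes Y_v$ and $\sQ_{\succ v}$. Consequently $\D$ is generated by
the $\D_G\otimes Y_v$, $v\in W$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the hull of $\D_G\otimes Y_v$ and $\sQ_{\succ v}$. By
Lemma \ref{lem:linear} and \eqref{eq:X}, it is contained in $\sQ_{\succeq v}$ and does
not depend on the choice of $Y_v$. Lemma \ref{lem:gen} with $P=G$ says that $\D$ is
generated by $\D_G$ and the $Q(\mu)$ with $\mu$ not dominant. So
$\Psi_v(\D)\subset\mathcal C$ by Proposition \ref{prop:Psi}(2),(3). By
Proposition \ref{prop:Psi}(1) and Lemma \ref{lem:chamber}(1), $\mathcal C$ therefore
contains every $Q(\mu)$ with $c(\mu)=v$. Hence $\mathcal C=\sQ_{\succeq v}$. The last
assertion follows by descending induction along $\prec$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
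Parts (1) and (3) are Propositions \ref{prop:ff} and \ref{prop:full}. For (2), let
$w\succ v$ and $V_1,V_2\in\D_G$. Then $V_1^*\otimes V_2\otimes X_w$ lies in
$\sQ_{\succ v}$ by Lemma \ref{lem:linear}. By Lemma \ref{lem:X},
\[
\Hom(V_1\otimes X_v,V_2\otimes X_w)=\Hom(X_v,V_1^*\otimes V_2\otimes X_w)=0.\qedhere
\]
\end{proof}

\begin{remark}
The components $\sX_v$ are admissible. Indeed, $V\mapsto V\otimes X_v$ has the right
adjoint $N\mapsto\Rind_B^G(X_v^*\otimes N)$ and the left adjoint
$N\mapsto(\Rind_B^G(N^*\otimes X_v))^*$.
\end{remark}

\subsection{Variations}

The next two remarks are not used elsewhere.

\begin{remark}\label{rem:same}
Let $k$ be a field. The relative Schubert module of \cite{vdK89} with socle $k_\mu$ has
all its other weights shorter than $\mu$. Being costandard for the antipodal excellent
order, it lies in $\D_{<|\mu|}^\perp$. So it is our $Q(\mu)$. By
Proposition \ref{prop:full}, our $\sQ_{\succ v}$ is then the category so denoted in
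\cite{SvdK}. By \eqref{eq:X} and Lemma \ref{lem:X}, $X_v$ is the projection of $Q(e_v)$
to ${}^\perp\sQ_{\succ v}$, which is one of the two descriptions of $X_v$ given there.
\end{remark}

\begin{remark}
So far we have used the order only through $sv\succ v$ for $sv>v$, and its consequence
$x\star v\succeq v$. Thus Theorem \ref{th:B} holds for every total order that refines
the left weak order. Further results on the role of the order can be found in
\cite{AS}.
\end{remark}

\section{Generalised flag varieties}\label{sec:P}

\subsection{Decomposing $\Db(\rep(P))$}

\begin{lemma}\label{lem:descend}
If $v\in W^P$, then $X_v\in\D_P$.
\end{lemma}

\begin{proof}
Let $s\in W_P$, so that $vs>v$. If $x\succeq v$, then $x\star s\succeq x\succeq v$. Also
$x\star s\neq v$, because $(x\star s)s<x\star s$. By Corollary \ref{cor:word}(2), $E_s$
therefore maps $\sQ_{\succeq v}$ into $\sQ_{\succ v}$. So
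$\Hom^\bullet(X_v,E_sX_v)=0$ by Lemma \ref{lem:X}. We also have
$\Hom^\bullet(H_sX_v,E_sX_v)=0$. The triangle \eqref{eq:tri} now gives
$\Hom^\bullet(E_sX_v,E_sX_v)=0$. Hence $E_sX_v=0$, that is,
$X_v\in\D_s={}^\perp\K_s$.

Each generator of $\K_P$ lies in $\K_s$ for some $s\in W_P$. So
$X_v\in{}^\perp\K_P$, and this category is $\D_P$ by Lemma \ref{lem:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P}]
Lemma \ref{lem:descend} provides the objects $\hat X_v$. As $\D_P$ is a full subcategory
of $\D$, full faithfulness and semi-orthogonality are part of Theorem \ref{th:B}.

For generation, apply Proposition \ref{prop:full} with $Y_v=X_v$ for $v\in W^P$, and
$Y_v=Q(e_v)$ for $v\notin W^P$. The exact functor $\Rind_B^P\colon\D\to\D_P$ is
isomorphic to the identity on $\D_P$. So it is essentially surjective, and it fixes
$\D_G\otimes Y_v$ for $v\in W^P$. If $v\notin W^P$, then $e_v$ is not $P$-dominant by
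Lemma \ref{lem:chamber}(2). Thus $Y_v$ lies in the $G$-linear subcategory
$\K_P=\D_P^\perp$, and $\Rind_B^P$ kills $\D_G\otimes Y_v$. It follows that the
$\D_G\otimes X_v$ with $v\in W^P$ generate $\D_P$.
\end{proof}

\subsection{Full exceptional collections in $\Db(\Coh(G/P))$}

\begin{proof}[Proof of Theorem \ref{th:coh}]
Let $v,w\in W^P$, and put $R_{v,w}=\Rind_P^G(\hat X_v^*\otimes\hat X_w)$. For
$V\in\D_G$ we have $\Hom(V,R_{v,w})=\Hom(V\otimes\hat X_v,\hat X_w)$. By
Theorem \ref{th:P} and the Yoneda lemma, $R_{v,v}\cong k$, and $R_{v,w}=0$ for
$w\succ v$. By Proposition \ref{prop:ind}(1), the complex of $k$-modules underlying
$R_{v,w}$ is $\RHom(\hat\tX_v,\hat\tX_w)$, where $\hat\tX_v=\Ll(\hat X_v)$. So the
collection is exceptional.

Let $\mathcal C$ be its hull. For $V\in\D_G$, the object
$\Ll(V\otimes\hat X_v)\cong V\otimes_k\hat\tX_v$ lies in $\mathcal C$, because $V$ is a
perfect complex of $k$-modules. By Theorem \ref{th:P}, $\mathcal C$ therefore contains
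$\Ll(N)$ for all $N\in\D_P$. In particular it contains all powers $\Oo(n)$ of an ample
line bundle associated to a character of $P$ \cite[II.4.4, II.8.5]{Jan}.

Let $M\in\Db(\Coh(G/P))$. Lemma \ref{lem:mut} gives a triangle $M'\to M\to A$ with
$A\in\mathcal C$ and $M'\in{}^\perp\mathcal C$. The complex $M'$ is perfect, as $G/P$ is
regular, and $\RG(G/P,M'^\vee\otimes\Oo(n))=0$ for all $n$. By Serre's theorems on ample
line bundles, $M'^\vee=0$. Hence $M'=0$ and $M\in\mathcal C$.
\end{proof}

\end{document}
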